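\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\act}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups in Chevalley groups: arbitrary subsystems of long roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
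\maketitle

\begin{abstract}
We describe the overgroups of $E(\Delta,R)$ in a Chevalley group $G(\Phi,R)$ of any type over a commutative ring, where $\Delta$ is a subsystem of long roots. The only configurations excluded are $A_1\le A_2$ and $A_1\le B_2$, for which we construct free products among the overgroups. For every other pair $(\Phi,\Delta)$ we determine exactly the rings over which the description holds. We also prove the normality theorem for nonideal levels, and treat the five multiply laced cases left open by Gvozdevsky, including $A_1+\tilde A_1\le G_2$ when $6$ is invertible.
\end{abstract}

\section{Introduction}

Subsystem subgroups are among the analogues, for Chevalley groups over rings, of Aschbacher's classes \cite{A}. N.~A.~Vavilov conjectured that their overgroups admit a \emph{sandwich classification}: each overgroup $H$ has a unique level $\sigma$, and lies between an elementary group $E(\sigma)$ and a group that normalises $E(\sigma)$. The results closest to ours are the following.

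$\bullet$ Block-diagonal subgroups of the classical groups were treated by Borevich, Vavilov and Shchegolev, see \cite{BV,Sh}. Voronetsky's theorem \cite{Vo} covers several orthogonal cases in which levels are not collections of ideals.

$\bullet$ For exceptional groups, Vavilov and Shchegolev \cite{VS} listed the subsystems for which a description was expected.

$\bullet$ Gvozdevsky \cite{G1} proved the inclusions $E(\sigma)\le H\le S(\sigma)$ for many subsystems of simply laced systems. There $\sigma$ is a net of ideals and $S(\sigma)$ is the stabiliser of a Lie subalgebra. In \cite{G2} he showed, again for nets of ideals, that a slight enlargement $\hat E(\sigma)$ of $E(\sigma)$ is normal in $S(\sigma)$.

$\bullet$ In \cite{G3} he extended these inclusions to nonideal levels. The hypotheses are that $\Phi$ is simply laced, no root is orthogonal to $\Delta$, the configuration $A_1\le A_2$ does not occur, and either $R$ has no residue field $\F_2$ or $\Delta$ satisfies a further condition. Normality is not proved there, and five multiply laced cases are posed as problems.

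We improve the main theorem of \cite{G3} in four ways.

First, $\Phi$ may be of any type, and $\Delta^\perp$ may be nonempty (Theorem~\ref{main}). In particular, every subsystem of long roots without components $A_1$ is allowed, however small. The subgroups of the centraliser of $E(\Delta,R)$ are no obstacle, since they are absorbed by the upper group of a sandwich. If $\Delta^\perp$ contains a copy of a component of $\Delta$, an overgroup may interchange the two. In that case the upper bound is proved for the normal closure of $E(\Delta,R)$ in $H$.

Second, $\hat E(\sigma)$ is normal in $S(\sigma)$ for all levels (Theorem~\ref{normal}).

Third, the remaining hypotheses are optimal (Theorem~\ref{sharp}). The field $\F_2$ has to be excluded exactly for an explicit list of configurations. For $A_1\le A_2$, where \cite{G3} suspects that no description exists, there are overgroups that are free products. Thus every subsystem of a simply laced system is covered by Theorem~\ref{main} or by Theorem~\ref{sharp}.

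Fourth, we solve Problems 1, 2 and 4 of \cite{G3}, which concern $F_4$, over all rings. We describe the overgroups for $B_{n-1}\le B_n$ (Problem 5) over all rings if $n\ge4$, and over rings without residue field $\F_2$ if $n=3$. Problem 3, on $G_2$, is solved when $6\in R^*$ (Theorem~\ref{G2}).

Tandems, the two ways of getting into a parabolic subgroup, and the calculation in Lemma~\ref{removal} come from \cite{VG,G1,G3}. The localisation argument follows the pattern of \cite{Ta,G2}. For $G_2$ we use a small semisimple element in the sense of Gordeev \cite{Go}; such elements were applied to subring subgroups by Stepanov \cite{St1}. The free products rest on Cohn's standard form \cite{C}.

Sections \ref{S2}--\ref{S6} contain notation and lemmas. The main results are stated in \S\ref{S7} and proved in \S\S\ref{S7}--\ref{S12}. Subsystems with short roots are considered in \S\ref{S13}, and \S\ref{S14} lists what remains open.

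\section{Basic notation}\label{S2}

\subsection{Root systems and Chevalley groups}
Let $\Phi$ be a reduced irreducible root system in which long roots have $(\alpha,\alpha)=2$. In a simply laced system all roots are long. If $\alpha$ is long, then $(\gamma,\alpha)\in\{0,\pm1\}$ for all roots $\gamma\ne\pm\alpha$. Subsystems are closed, and $\Delta^\perp$ is the set of roots orthogonal to $\Delta$.

Let $R$ be a commutative ring and $G(\Phi,R)$ a Chevalley group of any isogeny type, with torus $T$ and root elements $x_\gamma(\xi)$. Let $\varphi_\gamma\colon\SL_2\to G$ be the standard homomorphism, and $w_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$. The group $E(\Delta,R)$ is generated by $x_\alpha(R)$, $\alpha\in\Delta$. An \emph{overgroup} is a subgroup of $G(\Phi,R)$ containing $E(\Delta,R)$. For a long root $\alpha$, let $U_\alpha$ be generated by the $x_\gamma(R)$ with $(\gamma,\alpha)>0$. The subgroup $x_\alpha(R)$ is central in $U_\alpha$, with abelian quotient.

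\subsection{Affine schemes}
The coordinate ring $\Z[G]$ is a domain of characteristic zero. So an identity that depends polynomially on $h\in G(\Phi,R)$ and on parameters from $R$ may be checked in characteristic zero. The same applies to the assertion that such an expression lies in a closed subscheme. In characteristic zero we use exponentials, and the rule $[\exp y,\exp z]=\exp[y,z]$, valid when $[y,z]$ commutes with $y$ and $z$.

\subsection{Group theoretic notation}
We write $\act gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The normal closure of $F$ in $H$ is $F^H$.

\subsection{Lie algebras}
Let $L=L(\Phi,R)$ be the Chevalley algebra, with $[e_\gamma,e_{-\gamma}]=h_\gamma$. The adjoint action is written $\act gv$. Let $\kappa$ be the invariant symmetric form, defined over $\Z$, with $\kappa(e_\alpha,e_{-\alpha})=1$ for long $\alpha$. Thus $\kappa(v,e_\alpha)$ is the coefficient of $e_{-\alpha}$ in $v$. The \emph{$\alpha$-degree} of $e_\gamma$ is $(\gamma,\alpha)$.

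\section{Specific notation}

Until \S\ref{S13}, $\Delta$ is a nonempty subsystem consisting of long roots.

\subsection{Conditions on the subsystem and on the ring}
As in \cite{G3}, the problem for $\Delta\le\Phi$ \emph{includes} $\Delta'\le\Phi'$ if $\Phi'$ embeds in $\Phi$ so that $\Delta\cap\Phi'=\Delta'$ and $\Delta\sm\Delta'$ is orthogonal to $\Phi'$. Except in \S\ref{free}, we assume:
\begin{equation}\tag{$*$}
\text{the problem includes neither } A_1\le A_2 \text{ nor } A_1\le B_2.
\end{equation}
Equivalently, each root outside $\Delta\cup\Delta^\perp$ has inner product $-1$ with at least two roots of $\Delta$. This is automatic if $\Delta$ has no components $A_1$.

We call the pair $(\Phi,\Delta)$ \emph{exceptional} if the problem includes one of
\[
A_2\le G_2,\ B_3,\ D_4;\qquad 3A_1\le C_3,\ A_5;\qquad 2A_1\le B_3;\qquad kA_1\le D_4\ \ (k=2,3,4).
\]
Two more conditions will be imposed when needed:
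\begin{gather}
\text{the pair is not exceptional, or $R$ has no residue field $\F_2$;}\tag{$**$}\\
\text{no irreducible component of $\Delta$ is $W(\Phi)$-conjugate to a subsystem of $\Delta^\perp$.}\tag{$\dagger$}
\end{gather}
Let $\bb$ be the ideal generated by all $t^2-t$, $t\in R$. A maximal ideal $\m$ contains $\bb$ exactly when $R/\m=\F_2$.

\subsection{Blocks}
Let $\Lambda$ be the set of nonzero orthogonal projections of roots onto the span of $\Delta$. Its elements are called \emph{weights}, and the roots with a given projection form a \emph{block}. Let $M_\lambda$ be the span of the root vectors of the block of $\lambda$. Then $L=M_0\oplus\bigoplus_\lambda M_\lambda$, where $M_0$ is spanned by all $h_\gamma$ and by $e_\gamma$, $\gamma\in\Delta^\perp$.

For $\alpha\in\Delta$ we have $M_\alpha=Re_\alpha$. For $\lambda\notin\Delta$ we have $(\lambda,\alpha)\in\{0,\pm1\}$. By $(*)$, $\alpha/2$ is not a weight. Hence two distinct weights are proportional only if they are opposite. A weight $\lambda\notin\Delta$ is \emph{narrow} if it is orthogonal to all components of $\Delta$ of rank at least $2$, and \emph{wide} otherwise.

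\begin{lem}\label{comb}
Suppose that the pair is not exceptional.
\begin{enumerate}
\item If $\Delta_0$ is a component of type $A_2$, then the component of $(\Delta\sm\Delta_0)^\perp$ containing $\Delta_0$ has type $A$.
\item A narrow weight has the form $\lambda=(\alpha_1+\alpha_2)/2$, where $\alpha_1,\alpha_2$ belong to two components of type $A_1$. Its block generates, together with $\alpha_1,\alpha_2$, a subsystem $B_2$ or $A_3$. The only narrow weights not orthogonal to $\alpha_1$ are $(\pm\alpha_1\pm\alpha_2)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In an irreducible system not of type $A$, every long $A_2$ lies in a subsystem $G_2$, $B_3$ or $D_4$.

(2) We have $\lambda=(\alpha_1+\dots+\alpha_k)/2$ with $\alpha_i$ in distinct components $A_1$, and $2\le k\le4$. If $k\ge3$, a root of the block is long and generates $D_4$ together with the $\alpha_i$. So $k=2$.

The roots of the block are $\lambda+v$, where $v\perp\Delta$ and $(v,v)\in\{0,1\}$. The set of these $v$ is symmetric, and integrality of inner products shows that nonproportional ones are orthogonal. Three or more roots would thus give $2A_1\le B_3$ or $2A_1\le D_4$.

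Let $\mu=(\alpha_1+\alpha_3)/2$ be another narrow weight, with $\alpha_3\ne\pm\alpha_2$. Take roots $\gamma=\lambda+v$ and $\gamma'=\mu+v'$, so that $(\gamma,\gamma')=\frac12+(v,v')$. By integrality they have the same length. If they are short, we obtain $3A_1\le C_3$. If they are long, choose the sign of $v'$ so that $\gamma\perp\gamma'$. Then $\alpha_2,-\gamma,\alpha_1,-\gamma',\alpha_3$ is a base of $A_5$, and we obtain $3A_1\le A_5$.
\end{proof}

\subsection{Unipotent elements}
For $c=\sum\xi_\gamma e_\gamma\in M_\lambda$ put $x_\lambda(c)=\prod x_\gamma(\xi_\gamma)$. This is a homomorphism, because $2\lambda$ is not a weight. For $v\in M_\mu$ we have $\act{x_\lambda(c)}v=v+[c,v]+\cdots$, where the term of degree $i$ in $c$ lies in $M_{\mu+i\lambda}$. For linearly independent $\lambda,\mu$, Chevalley's formula gives
\[
[x_\lambda(c),x_\mu(d)]=\prod_{i,j>0}x_{i\lambda+j\mu}(N_{ij}(c,d)).
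\]
Here $N_{ij}$ is homogeneous of bidegree $(i,j)$, and $N_{11}(c,d)=[c,d]$.

If $\alpha\in\Delta$ and $(\lambda,\alpha)=-1$, then $\ad e_\alpha\colon M_\lambda\to M_{\lambda+\alpha}$ is an isomorphism with inverse $\ad e_{-\alpha}$. It coincides with the action of $w_\alpha$.

For a linear function $f$ on the span of $\Delta$, let $U_f$ be the unipotent group generated by the $x_\lambda(M_\lambda)$ with $f(\lambda)>0$. Its elements are uniquely products $\prod x_\lambda(c_\lambda)$, taken in a fixed order in which $f$ does not decrease. We call the $c_\lambda$ \emph{coordinates}.

\section{Lie overalgebras}

An \emph{overalgebra} is an $R$-subalgebra of $L$ containing all $e_\alpha$, $\alpha\in\Delta$.

\begin{lem}\label{graded}
Every overalgebra $N$ is the sum of its intersections with $M_0$ and the $M_\lambda$.
\end{lem}
\begin{proof}
Let $N'\sub N$ be the span of $e_\alpha,h_\alpha$, $\alpha\in\Delta$. On $L/N'$ the operator $\ad e_{-\alpha}\ad e_\alpha$ is the projection onto the sum of the $M_\lambda$ with $\lambda\notin\Delta$ and $(\lambda,\alpha)=-1$. These projections preserve $N/N'$. They separate the weights outside $\Delta$ from each other and from $0$.
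\end{proof}

\begin{defn}
Let $\sigma$ be a family of submodules $\sigma_\lambda\sub M_\lambda$, $\lambda\in\Lambda$, with $\sigma_\alpha=M_\alpha$ for $\alpha\in\Delta$. Put
\[
L(\sigma)=\bigoplus_\lambda\sigma_\lambda\oplus\sum_\lambda[\sigma_\lambda,\sigma_{-\lambda}],\qquad
E(\sigma)=\langle x_\lambda(\sigma_\lambda)\rangle,\qquad S(\sigma)=\Stab_{G(\Phi,R)}L(\sigma).
\]
We call $\sigma$ a \emph{level} if $L(\sigma)$ is a subalgebra and $E(\sigma)\le S(\sigma)$.
\end{defn}

By homogeneity, a level extends to a level over any $R$-algebra. We write $\sigma_\m$ and $\sigma[X,Y]$ for its extensions to $R_\m$ and $R[X,Y]$.

\begin{lem}\label{easy}
Let $N$ be an overalgebra and $\tau_\lambda=N\cap M_\lambda$.
\begin{enumerate}
\item If $x_\lambda(c)$ stabilises $N$, then $c\in\tau_\lambda$.
\item If $\sigma$ is a level, the coordinates of any $u\in U_f\cap S(\sigma)$ lie in $\sigma$.
\item $L(\tau)$ is an ideal of $N$. If $E(\tau)$ stabilises $N$, then $\tau$ is a level.
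\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $\lambda\notin\Delta$. Take $\alpha\in\Delta$ with $(\lambda,\alpha)=-1$. The component of $\act{x_\lambda(c)}{e_\alpha}$ in $M_{\lambda+\alpha}$ is $[c,e_\alpha]$. Apply Lemma~\ref{graded} and then $\ad e_{-\alpha}$.

(2) If $x_\lambda(c)$ is the first nontrivial factor of $u$, the same calculation with $\act u{e_\alpha}$ gives $c\in\sigma_\lambda$. Remove this factor and repeat.

(3) The first claim follows from Lemma~\ref{graded} and the Jacobi identity. Let $c\in\tau_\lambda$, and let $v\in L(\tau)$ be homogeneous. The components of $\act{x_\lambda(c)}v$ of nonzero weight lie in $\tau$. Its component in $M_0$ is $v$, $[c,v]$ or $0$.
\end{proof}

\section{Tandems}

We use a one-parameter version of the tandems of \cite{G1}.

\begin{defn}
A \emph{tandem} is a pair $(x_l,l)$, where $x_l(t)=\act h{x_\delta(ct)}$ and $l=\act h{(ce_\delta)}$ for a long root $\delta$, $c\in R^*$ and $h\in G(\Phi,R)$. We denote it simply by $l$. It \emph{lies in} a subgroup $H$ if $x_l(R)\sub H$.
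\end{defn}

The action of $x_\delta(t)$ on the Chevalley basis gives, after conjugation,
\begin{equation}\label{action}
\act{x_l(t)}v=v+t[l,v]-t^2\kappa(l,v)\,l .
\end{equation}
In particular $[l,[l,v]]=-2\kappa(l,v)l$.

Let $L(H)$ be the span of the tandems lying in $H$. It is $H$-stable, and is a subalgebra by \eqref{action}. For the same reason, if $\sigma$ is a level, the vectors $\act f{e_\alpha}$ with $f\in E(\sigma)$, $\alpha\in\Delta$ span an overalgebra. By Lemma~\ref{easy}(1) \emph{this span is $L(\sigma)$}.

\begin{lem}\label{cell}
Let $\alpha$ be long, and let $l$ be a tandem with $a=\kappa(l,e_\alpha)\in R^*$. Then $l=\act u{(ae_{-\alpha})}$ and $x_l(t)=\act u{x_{-\alpha}(at)}$ for some $u\in U_\alpha$. If $p$ is the part of $u$ of $\alpha$-degree $1$, then the part of $l$ of $\alpha$-degree $-1$ is $a[p,e_{-\alpha}]$.
\end{lem}
\begin{proof}
We may take $\delta=-\alpha$ in the definition. Let $P$ be the parabolic subgroup that stabilises the line of $e_{-\alpha}$. Over a field, the Bruhat decomposition shows that $a\ne0$ exactly when $h\in U_\alpha P$. This cell is an open subscheme isomorphic to $U_\alpha\times P$, so $h\in U_\alpha P$ over $R$ as well. Finally, $P$ acts on $x_{-\alpha}$ and on $e_{-\alpha}$ by the same character.
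\end{proof}

\begin{lem}\label{conj}
Let $\sigma$ be a level, and $N$ an $E(\sigma)$-stable overalgebra with $N\cap M_\lambda=\sigma_\lambda$ for all $\lambda$. Let $l\in N$ be a tandem, and $\m$ a maximal ideal with $\kappa(l,L(\sigma))\not\sub\m$. Then over $R_\m$ the tandem $l$ is $E(\sigma_\m)$-conjugate to $(x_\beta(ct),ce_\beta)$ for some $\beta\in\Delta$. In particular $l\in L(\sigma_\m)$.
\end{lem}
\begin{proof}
After conjugating by $E(\sigma)$ we have $\kappa(l,e_\alpha)\notin\m$ for some $\alpha\in\Delta$. Apply Lemma~\ref{cell} over $R_\m$. The coordinates of $u$ of degree $1$ are read off from $l\in N$, so $u\in E(\sigma_\m)$.
\end{proof}

\begin{lem}\label{removal}
Let $\alpha$ be long and $x_{\pm\alpha}(R)\sub H$. Let $W$ be the span of some root vectors of $\alpha$-degree $-1$, and $\rho\sub W$ a submodule. Write $l_W$ for the component of $l$ in $W$. If $\kappa(l,e_\alpha)l_W\in\rho$ for all tandems in $H$, then $l_W\in\rho$ for all tandems in $H$.
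\end{lem}
\begin{proof}
Put $a=\kappa(l,e_\alpha)$ and $a'=\kappa(l,e_{-\alpha})$. Let $p,p'\in W/\rho$ be the classes of $l_W$ and $[e_{-\alpha},l]_W$. Then $ap=0$, and conjugation by $w_\alpha$ gives $a'p'=0$.

For the tandem $l_1=\act{x_l(1)}{e_\alpha}$, formula \eqref{action} gives
\[
p_1=0,\quad p_1'=-p-ap',\quad a_1=-a^2,\quad \kappa(l_1,h_\alpha)\in aR.
\]
For $l_2=\act{x_{l_1}(1)}{e_{-\alpha}}$ it gives $p_2=p+ap'$ and $a_2=1-\kappa(l_1,h_\alpha)-a_1a_1'\in1+aR$. So $a_2p_2=0$ means $p+aa_2p'=0$. Multiplying by $a'$, we get $a'p=0$. By symmetry $ap'=0$, and hence $p=0$.
\end{proof}

\section{Level computation}\label{S6}

The \emph{elementary level} $\eps$ and the \emph{invariant level} $\tau$ of an overgroup $H$ are defined by
\[
\eps_\lambda=\{c\in M_\lambda: x_\lambda(Rc)\sub H\},\qquad \tau_\lambda=L(H)\cap M_\lambda .
\]
Both are families of submodules, compatible with the isomorphisms $\ad e_\alpha$. By Lemma~\ref{easy}(1), $x_\lambda(c)\in H$ implies $c\in\tau_\lambda$. In particular $\eps\sub\tau$.

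\begin{prop}\label{equal}
If $(**)$ holds, then $\eps=\tau$ for every overgroup.
\end{prop}

This is proved in \S\S\ref{S8}, \ref{S9} and \ref{S11}. We note one consequence now. For a level $\sigma$, the group $H=E(\Delta,R)^{E(\sigma)}$ has $L(H)\supseteq L(\sigma)$. Therefore, under $(**)$,
\begin{equation}\label{closure}
E(\sigma)=E(\Delta,R)^{E(\sigma)} .
\end{equation}

\section{The main results and the plan of the proof}\label{S7}

\begin{thm}\label{main}
Let $\Phi$ be any irreducible root system, $\Delta$ a nonempty subsystem of long roots, and $R$ a commutative ring. Assume $(*)$ and $(**)$. For every overgroup $H$ there is a unique level $\sigma$ such that
\[
E(\sigma)\le H\quad\text{and}\quad E(\Delta,R)^H\le S(\sigma).
\]
If $(\dagger)$ holds, for instance if $\Delta^\perp$ has no long roots, then $E(\sigma)\le H\le S(\sigma)$.
\end{thm}

Following \cite{G2}, let $\hat E(\sigma)$ be generated by $E(\sigma)$ and the elements
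\[
t_\alpha^{\zeta,\eta}(\xi)=\varphi_\alpha\begin{pmatrix}1-\xi\zeta\eta&\xi\zeta^2\\-\xi\eta^2&1+\xi\zeta\eta\end{pmatrix},\qquad\alpha\in\Delta,\quad \xi,\zeta,\eta\in R.
\]
They are locally in $E(\Delta,R)$, so they belong to $S(\sigma)$. If $\alpha$ lies in a component of rank at least $2$, they belong to $E(\Delta,R)$. Indeed, in $\SL_3$ we have
\begin{equation}\label{transv}
1+uv=[1+ue_3^{t},\,1+e_3v]
\end{equation}
for a column $u$ and a row $v$ with $u_3=v_3=vu=0$. So $\hat E(\sigma)=E(\sigma)$ if $\Delta$ has no components $A_1$.

\begin{thm}\label{normal}
Assume $(*)$ and $(**)$. For every level $\sigma$, the group $\hat E(\sigma)$ is normal in $S(\sigma)$. If $(\dagger)$ holds, then $S(\sigma)$ is its normaliser in $G(\Phi,R)$.
\end{thm}

\begin{thm}\label{sharp}
\begin{enumerate}
\item If $(*)$ holds and $(**)$ fails, there is an overgroup $H$ for which no level satisfies $E(\sigma)\le H$ and $E(\Delta,R)^H\le S(\sigma)$.
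\item Suppose that $(*)$ fails. Let $R=K[X,Y]$, where $K$ is any field if the problem includes $A_1\le A_2$, and any field of characteristic $2$ otherwise. Then for some $\alpha\in\Delta$ there is an overgroup
\[
H\cong\bigl(E(2,R)*(R,+)\bigr)\times E(\Delta\sm\{\pm\alpha\},R).
\]
A product of root elements from one block lies in $H$ only if it lies in $E(\Delta,R)$. Nevertheless $E(\Delta,R)^H$ does not stabilise the subalgebra generated by $e_\beta$, $\beta\in\Delta$.
\end{enumerate}
\end{thm}

\begin{rem}
Under the hypotheses of \cite{G3}, conditions $(*)$, $(**)$ and $(\dagger)$ all hold. The upper group used there is the stabiliser of the normaliser of $L(\sigma)$. It contains $S(\sigma)$, and equals it by Lemma~\ref{easy}(1) and Theorem~\ref{main}. So Theorem~\ref{main} contains the main theorem of \cite{G3}.

Among the new cases are $D_5$, $E_6$ and $E_7$ in $E_8$ over any ring, and $D_5+2A_1\le E_8$ over $\Z$. Condition $(\dagger)$ cannot be dropped from the last assertion of Theorem~\ref{main}: for $A_2\le A_5$, take the block-monomial subgroup of $\SL_6$ with two blocks of size $3$.
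\end{rem}

\begin{proof}[Deduction of Theorem~\ref{main} from Proposition~\ref{equal}]
Put $\sigma=\eps=\tau$. Then $E(\sigma)\le H$. By Lemma~\ref{easy}(3), $\sigma$ is a level and $L(\sigma)$ is an ideal of $L(H)$.

Let $l$ be a tandem in $H$ and $\m$ a maximal ideal. We show that $x_l(t)$ maps $L(\sigma)$ into $L(\sigma_\m)$. If $\kappa(l,L(\sigma))\not\sub\m$, this follows from Lemma~\ref{conj} and \eqref{action}. Otherwise take $v=\act f{e_\beta}$ and $v'=\act f{e_{-\beta}}$, with $f\in E(\sigma)$ and $\beta\in\Delta$. The tandem $l_1=\act{x_l(t)}v$ lies in $H$, and
\[
\kappa(l_1,v')=1+t\kappa(l,[v,v'])-t^2\kappa(l,v)\kappa(l,v')\equiv1\pmod\m .
\]
So $l_1\in L(\sigma_\m)$ by Lemma~\ref{conj}. Hence $x_l(R)\sub S(\sigma)$, and $E(\Delta,R)^H\le S(\sigma)$.

If $\sigma'$ is another level with these properties, then $\sigma'\sub\eps=\sigma$. Also $E(\sigma)\le S(\sigma')$ by \eqref{closure}, so $\sigma\sub\sigma'$.

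Now assume $(\dagger)$. It suffices to prove $\act h{e_\alpha}\in L(\sigma)$ for $h\in H$ and $\alpha\in\Delta$. By Lemma~\ref{conj} we need only exclude the inclusion $\kappa(\act h{e_\alpha},L(\sigma))\sub\m$. Suppose that it holds, and pass to an algebraic closure $k$ of $R/\m$. Bars will denote $k$-spans of images.

Let $G_1$ be the closed connected subgroup generated by the $H$-conjugates of $x_\beta(k)$, $\beta\in\Delta$. By \eqref{action} and the above, it stabilises $\bar L(H)$ and $\bar L(\sigma)$. Hence it stabilises the orthogonal complement $V$ of $\bar L(\sigma)$ in $\bar L(H)$. If $\Delta_0$ is the component containing $\alpha$, it follows that $\act h{e_\beta}\in V$ for all $\beta\in\Delta_0$.

Let $T_0$ be the torus generated by the coroots of $\Delta$. Both $T_0$ and $\act h{T_0}$ lie in $G_1$, so $\act{yh}{T_0}$ commutes with $T_0$ for some $y\in G_1$. Take a maximal torus containing these two tori. By conjugacy of maximal tori in their centralisers, there are $c,c'$ centralising $T_0$ such that $cyhc'$ normalises $T$. Let $w$ be its image in $W(\Phi)$.

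The elements $c,c'$ preserve the weight spaces of $T_0$. So for $\beta\in\Delta_0$ the vector $\act{yh}{e_\beta}\in V$ is homogeneous, and its weight is the projection of $w\beta$. If this projection were nonzero, the vector would lie in $\bar L(\sigma)$. That is impossible, since it pairs nontrivially with $\act{yh}{e_{-\beta}}\in V$. Thus $w\Delta_0\sub\Delta^\perp$, contrary to $(\dagger)$.
\end{proof}

\section{A $2A_1$-proof}\label{S8}

Fix an overgroup $H$ and orthogonal roots $\alpha_1,\alpha_2\in\Delta$. Write $e_{\pm i}$ and $h_i$ for $e_{\pm\alpha_i}$ and $h_{\alpha_i}$. Let $W$ be the sum of the $M_\lambda$ with $(\lambda,\alpha_1)=(\lambda,\alpha_2)=-1$. The corresponding root subgroups commute. We write $x(c)$ for the product of root elements with coefficients $c$, and put $\rho=\{c\in W:x(c)\in H\}$.

The group $\rho$ is an $R$-submodule. Indeed, $[x_{\alpha_1}(t),x(c)]\in x(t[e_1,c])\,x_{-\alpha_2}(R)$, and $w_{\alpha_1}$ conjugates $x(t[e_1,c])$ to $x(\pm tc)$. In particular $\rho\cap M_\lambda=\eps_\lambda$.

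\begin{prop}\label{2A1}
Let $l$ be a tandem in $H$, and put $a=\kappa(l,e_1)$, $b=\kappa(l,e_2)$, $n=l_W$. Then $(1-ab)an\in\rho$ and $\bb n\sub\rho$.
\end{prop}
\begin{proof}
Grade $L$ by the inner product with $\alpha_1+\alpha_2$. The degrees lie between $-2$ and $2$, and the part of $l$ of degree $-2$ is $ae_{-1}+be_{-2}+n$. Put $y=be_1-ae_2$, so that $\kappa(l,y)=0$, and
\[
g=\act{x_l(1)}{\bigl(x_{\alpha_1}(tb)x_{\alpha_2}(-ta)\bigr)}\in H.
\]
In characteristic zero $g=\exp(tz)$, where $z=y+[l,y]$ has only components of nonnegative degree. The component of degree $0$ is
\[
z_0=-abh_1+abh_2+b[n,e_1]-a[n,e_2].
\]
Hence $\act g{x_{\alpha_1}(1)}=x(v)$, where $v=\exp(t\ad z_0)e_1$ has degree $2$.

Put $p=[e_1,[e_2,n]]$. Then $[z_0,e_1]=-2abe_1-ap$, and $[z_0,p]$ lies in the span of $e_1,e_2$. Also $(\ad z)^3=0$, because $(\ad y)^3=0$. Therefore
\[
v\equiv-(t-t^2ab)\,a\,p\pmod{Re_1+Re_2}.
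\]
These are polynomial identities, so they hold over $R$. Conjugating by $w_{\alpha_1}w_{\alpha_2}$, we obtain $(t-t^2ab)an\in\rho$ for all $t\in R$.

The case $t=1$ is the first claim. Subtracting $t^2$ times it gives $\bb an\sub\rho$. Now apply Lemma~\ref{removal} to the submodule $\{c\in W:\bb c\sub\rho\}$.
\end{proof}

\section{An $A_2$-proof}\label{S9}

\begin{prop}\label{A2}
If $\lambda$ is wide, then $\bb\tau_\lambda\sub\eps_\lambda$. If in addition the pair is not exceptional, then $\tau_\lambda=\eps_\lambda$.
\end{prop}

Choose a subsystem $A_2\sub\Delta$ not orthogonal to $\lambda$. Write its roots as $\alpha_{ij}=\omega_i-\omega_j$, where $\omega_1+\omega_2+\omega_3=0$, and identify its root vectors $e_{ij}$ with matrix units. Every other root projects to $0$ or $\pm\omega_i$ in the plane of $A_2$. We label the $\omega_i$ so that $\lambda$ projects to $\omega_1$.

Let $J_{\pm i}$ be the span of the root vectors projecting to $\pm\omega_i$. Let $x_{\pm i}\colon J_{\pm i}\to G(\Phi,R)$ be the corresponding homomorphisms. The maps $\ad e_{ij}$ identify $J_1,J_2,J_3$ with each other.

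Grade $L$ by the inner product with $\alpha_{13}+\alpha_{23}$. The positive part consists of $J_1\oplus J_2$ in degree $1$, $J_{-3}$ in degree $2$, and $e_{13},e_{23}$ in degree $3$. Let $U$ be the corresponding unipotent group. Its subgroup $Z=x_{13}(R)x_{23}(R)$ is central and lies in $H$.

The image of $H\cap U$ in $J_1\oplus J_2$ is an additive subgroup stable under $x_{12}(R)$ and $x_{21}(R)$. So it is stable under the ring generated by $Re_{12}$ and $Re_{21}$, which is $M(2,R)$. Hence it equals $\rho_1\oplus\rho_2$, where the $\rho_i\sub J_i$ are submodules and $\rho_1=[e_{12},\rho_2]$.

\begin{lem}\label{rho}
$L(H)\cap J_1\sub\rho_1$.
\end{lem}
\begin{proof}
Let $l$ be a tandem in $H$. Let $l_{ij}$ be its coefficient at $e_{ij}$, and $p$ its component in $J_3$. Put $y=l_{32}e_{13}-l_{31}e_{23}$ and
\[
g=[x_{13}(l_{32})x_{23}(-l_{31}),\,x_l(1)]\in H.
\]
In characteristic zero $y$ is a multiple of a tandem, and $\kappa(l,y)=0$. So $z=[y,l]$ commutes with $y$ and $l$, and $g=\exp z$.

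The components of $z$ have nonnegative degree. In degree $0$ we have $z_0=uv$, with $u=(l_{32},-l_{31},0)^t$ and $v=(l_{31},l_{32},0)$. In degree $1$ we have $z_1=[y,p]$. As $z_0$ commutes with $y$ and with $J_3$, we get $[z_0,z_1]=0$. Hence $g=(1+uv)g'$, where $g'\in U$ has part $[y,p]$ in degree $1$. This remains true over $R$.

By \eqref{transv}, $1+uv\in H$, so $g'\in H$. Consequently $l_{31}[e_{23},p]\in\rho_2$. Lemma~\ref{removal} with $\alpha=\alpha_{13}$ and $W=J_3$ removes the factor $l_{31}$. Thus $L(H)\cap J_3\sub[e_{31},\rho_1]$, which is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{A2}]
Let $c\in\rho_1$. Choose $u\in H\cap U$ with part $(c,0)$ in degree $1$. Modulo $Z$,
\begin{equation}\label{sharpmap}
[x_{21}(t),u]\equiv[x_{21}(t),x_1(c)]\equiv x_2(t[e_{21},c])\,x_{-3}(tc^\#),
\end{equation}
where $c\mapsto c^\#$ is a quadratic map. So the right-hand side lies in $H$ for all $t\in R$. Substitute $(t,rc)$ and $(tr,c)$ for $(t,c)$ and divide. This gives $x_{-3}(\bb c^\#)\sub H$, and hence $x_2(\bb[e_{21},c])\sub H$. By Lemma~\ref{rho}, the first claim follows.

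Next take the commutator of $x_{31}(t)$ with \eqref{sharpmap} at parameter $1$. Since $x_{31}(t)$ centralises $x_2(J_2)$, we obtain
\[
x_{-1}(t[e_{31},c^\#])\,x_2(tc^{\#\#})\in H\qquad(t\in R),
\]
where $c\mapsto c^{\#\#}\in J_2$ is a quadratic function of $c^\#$. If the second factor lies in $H$ for all $t$, then $x_{-3}(Rc^\#)\sub H$. In view of \eqref{sharpmap} we have proved
\begin{equation}\label{crit}
c\in L(H)\cap J_1,\quad x_2(Rc^{\#\#})\sub H\quad\Longrightarrow\quad x_1(Rc)\sub H .
\end{equation}

Let $c\in\tau_\lambda$ and write $\lambda=\omega_1+\lambda'$. The weight of $c^{\#\#}$ is $\nu=4\lambda+2\alpha_{21}+\alpha_{31}=\omega_2+4\lambda'$. If $\nu\notin\Lambda\sm\Delta$, then \eqref{crit} applies.

Suppose $\nu\in\Lambda\sm\Delta$. If our $A_2$ is not a component of $\Delta$, some $\alpha\in\Delta$ projects to $\omega_2$. Then $(\nu,\alpha)=2+4(\lambda,\alpha)\notin\{0,\pm1\}$, which is impossible. So it is a component. For $\alpha$ in another component, $(\nu,\alpha)=4(\lambda,\alpha)$ forces $(\lambda,\alpha)=0$. If the pair is not exceptional, Lemma~\ref{comb}(1) now places $A_2$ and the block of $\lambda$ in a subsystem of type $A$. There $c^\#=0$, and \eqref{crit} applies again.
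\end{proof}

\begin{cor}\label{cor}
For every ring and every overgroup, $\bb\tau\sub\eps$, and $\tau$ is a level.
\end{cor}
\begin{proof}
By $(*)$, Proposition~\ref{2A1} applies to every narrow weight. Together with Proposition~\ref{A2} this gives the inclusion.

Let $R'=R[X]/(X^2+X+1)$. It is free over $R$ and has no residue field $\F_2$. Let $H'$ be generated by $x_l(R')$ for all tandems $l$ in $H$. By \eqref{action}, $H'$ stabilises $L(H)\otimes R'$. The inclusion just proved, applied to $H'$, gives $E(\tau)\le H'$. So $E(\tau)$ stabilises $L(H)$, and Lemma~\ref{easy}(3) applies.
\end{proof}

This proves Proposition~\ref{equal} for rings without residue field $\F_2$. The case of narrow weights for nonexceptional pairs is postponed to \S\ref{S11}.

\section{Normality}

\subsection{Conjugation calculus}
Let $\sigma$ be a level, $A=R[X,Y]$, and $w$ a monomial in $X,Y$. Let $\Gamma(w)$ be generated by the $x_\lambda(c)$ with $c\in w\sigma_\lambda[X,Y]$. Let $\hat\Gamma(w)$ be generated by $\Gamma(w)$ and the $t_\alpha^{\zeta,\eta}(\xi)$ with $\zeta,\eta\in A$ and $\xi\in wA$. By Lemma~\ref{easy}(2),
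\begin{equation}\label{mod}
\text{an element of $U_f(A)\cap S(\sigma[X,Y])$ that is trivial modulo $w$ lies in $\Gamma(w)$.}
\end{equation}
In particular, let $\lambda\ne-\mu$, and take a generator of $\Gamma(w)$ of weight $\lambda$ and a generator of $\Gamma(w')$ of weight $\mu$. Their commutator lies in $\Gamma(\mathrm{lcm}(w,w'))$.

Call $\lambda$ \emph{flexible} if, for every $w$, each generator of $\Gamma(w^3)$ of weight $\lambda$ is a product of generators of $\Gamma(w)$ of other weights. All weights $\lambda\notin\Delta$ are flexible. To see this, take $\alpha\in\Delta$ with $(\lambda,\alpha)=1$ and expand $[x_\alpha(w),x_{\lambda-\alpha}(w^2[e_{-\alpha},c])]$. Its coordinate at $\lambda$ is $w^3c$, and \eqref{mod} applies.

\begin{lem}\label{calc}
Let $g=x_\mu(d)$ with $d\in\sigma_\mu[X,Y]$. Then $\act g{\hat\Gamma(w^3)}\le\hat\Gamma(w)$. If $-\mu$ is flexible, then $\act g{\Gamma(w^3)}\le\Gamma(w)$.
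\end{lem}
\begin{proof}
Generators of weight other than $-\mu$ are handled by \eqref{mod}. If $-\mu$ is flexible, those of weight $-\mu$ can first be rewritten. If it is not, they have the form $t_\alpha^{\zeta,\eta}(\xi)$.

It remains to consider $t=t_\alpha^{\zeta,\eta}(\xi)$. If $\mu=\pm\alpha$, then $\act gt$ is a generator of the same kind with the same $\xi$. Otherwise choose $f$ with $f(\alpha)=0<f(\mu)$. Then $t$ normalises $U_f(A)$, and $[g,t]\in\Gamma(w^3)$ by \eqref{mod}.
\end{proof}

\begin{lem}\label{dilate}
Let $N_\lambda\sub M_\lambda$ be submodules, and let $g\in G(\Phi,R[X,Y])$ be trivial at $X=0$. Suppose that over $R_\m$ it is a product of elements $x_\lambda(Xc)$ with $c\in(N_\lambda)_\m[X,Y]$, and possibly of elements $t_\alpha^{\zeta,\eta}(X\xi)$. Then for some $s\notin\m$ the element $g(sX,Y)$ is a product of elements of the same kinds defined over $R$.
\end{lem}
\begin{proof}
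We have $t_\alpha^{\zeta,\eta}(\xi)=t_\alpha^{s\zeta,s\eta}(\xi/s^2)$, so a substitution $X\mapsto sX$ clears all denominators. We then have two matrices over $R[X,Y]$ that agree at $X=0$ and agree over $R_\m$. They become equal after one more such substitution.
\end{proof}

\subsection{The proof of Theorem~\ref{normal}}
Let $g\in S(\sigma)$, $\alpha\in\Delta$ and $\zeta,\eta\in R$. Put $\theta(\xi)=\act g{t_\alpha^{\zeta,\eta}(\xi)}$. By \eqref{closure}, normality will follow if $\theta(R)\sub\hat E(\sigma)$ for all such data. Since $\theta$ is a homomorphism, $I=\{\xi:\theta(\xi R)\sub\hat E(\sigma)\}$ is an ideal. Fix a maximal ideal $\m$ and work over $R_\m$.

The tandems $\act g{e_{\pm\alpha}}$ lie in $L(\sigma)$ and have inner product $1$. By Lemma~\ref{conj} there is $f\in E(\sigma_\m)$ such that $f^{-1}g$ conjugates $x_\alpha(t)$ to $x_\beta(ct)$, where $\beta\in\Delta$. Apply Lemma~\ref{cell} to the second tandem and the root $\beta$. It gives an element of $U_\beta\cap E(\sigma_\m)$, which centralises $x_\beta(t)$. Absorbing it into $f$, we may assume that $f^{-1}g$ also conjugates $x_{-\alpha}(t)$ to $x_{-\beta}(t/c)$.

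A homomorphism of the group scheme $\SL_2$ is determined by its restrictions to the two root subgroups. So $\theta(\xi)=\act f{t_\beta^{c\zeta,\eta}(\xi/c)}$. If $f$ is a product of $n$ generators and $N=3^n$, Lemma~\ref{calc} gives $\theta(X^NY)\in\hat\Gamma(X)$ over $R_\m$. By Lemma~\ref{dilate}, $s^N\in I$ for some $s\notin\m$. Hence $I=R$.

Now let $H$ be the normaliser of $\hat E(\sigma)$. It stabilises $L(\hat E(\sigma))$, whose components of nonzero weight are the $\sigma_\lambda$ by Proposition~\ref{equal}. So the level of $H$ is $\sigma$, by Lemma~\ref{easy}(1). Under $(\dagger)$, Theorem~\ref{main} gives $H\le S(\sigma)$.\qed

\section{The residue field of two elements}\label{S11}

We finish the proof of Proposition~\ref{equal}. From the preceding section we use only the conjugation calculus, applied to the level $\tau_\m$ of Corollary~\ref{cor}.

Let the pair be nonexceptional, and let $\lambda=-(\alpha_1+\alpha_2)/2$ be narrow. Put $\mu=(\alpha_1+\alpha_2)/2$ and $\mu'=(\alpha_1-\alpha_2)/2$. By Lemma~\ref{comb}(2) and Proposition~\ref{A2}, we have $\tau_\nu=\eps_\nu$ for all weights $\nu$ not orthogonal to $\alpha_1$, except possibly $\pm\mu,\pm\mu'$.

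Let $l$ be a tandem in $H$, with component $l_\lambda$ in $M_\lambda$, and let $a,b$ be as in Proposition~\ref{2A1}. The other components of $l_W$ lie in $\eps$. So that proposition gives
\begin{equation}\label{ab}
(1-ab)\,a\,l_\lambda\in\eps_\lambda .
\end{equation}
By Lemma~\ref{removal} it suffices to prove $al_\lambda\in\eps_\m$ for each maximal ideal $\m$. By \eqref{ab} and Corollary~\ref{cor}, we may assume that $a\notin\m$ and $R/\m=\F_2$.

Over $R_\m$, Lemma~\ref{cell} gives
\[
x_l(t)=\act u{x_{-\alpha_1}(at)},\qquad u=u_0\,x_{\mu'}(p')\,x_\mu(p).
\]
Here $p,p'\in\tau_\m$, and $u_0\in U_{\alpha_1}$ involves only other weights and has coordinates in $\eps_\m$. Since $l_\lambda=a[p',e_{-\alpha_1}]$, it is enough to show that $p,p'\in\eps_\m$.

\smallskip\noindent\textbf{Step 1.} The vectors $p$ and $p'$ have one or two coefficients each. \emph{If a coefficient of $p'$ lies in $\m$, then $p'\in\eps_\m$.}

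Indeed, conjugating by an element of $H\cap U_{\alpha_1}$, we can make $u_0$ trivial modulo $\m$ without changing $a$, $p$ and $p'$. Then $b$ is congruent to $\pm a$ times the product of the two coefficients of $p'$, or the square of its only coefficient. So $b\in\m$, and \eqref{ab} applies.

Conjugation by $\varphi_{\alpha_2}(\SL(2,\Z))$ preserves $a$, and acts on the pair $(p',[e_{-\alpha_2},p])$ in the standard way. So we may assume that the first coefficient of $p'$ lies in $\m$. Then $p'\in\eps_\m$. If a coefficient of $p$ lies in $\m$, conjugation by $w_{\alpha_2}$ gives $p\in\eps_\m$ as well. We may therefore assume that all coefficients of $p$ are units, and that $u=u_1x_\mu(p)$ with the coordinates of $u_1$ in $\eps_\m$.

\smallskip\noindent\textbf{Step 2.} For a monomial $w$ we now have
\[
[x_{-\alpha_2}(\xi),x_\mu(wp)]=x_{\mu'}(\xi w[e_{-\alpha_2},p])\,x_{\alpha_1}(\xi w^2q),
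\]
where $q$ is a unit. So $\alpha_1$ is flexible for $\tau_\m$. By symmetry, so are all of $\pm\alpha_1,\pm\alpha_2$.

Let $N$ be a large power of $3$. Write the coordinates of $u$ with a common denominator $s\notin\m$, and with numerators in $\eps$ or, for $p$, in $\tau_\mu$. Put $y=1-s\in\m$, and choose $s'\in R$ with $ss'=1-y^N$.

Define $u(Y)$ by replacing $1/s$ with $s'+Y^N/s$ in all coordinates. Then $u(y)=u$. Also $\tilde u=u(0)=\tilde u_1x_\mu(\tilde p)$ is defined over $R$, with $\tilde u_1\in H$, and $\tilde p$ is a unit multiple of $p$ over $R_\m$. The element $v=\tilde u^{-1}u(Y)\in U_{\alpha_1}$ has coordinates in $Y^N\tau_\m[Y]$. We claim that
\begin{equation}\label{two}
\act{\tilde u}{[v,x_{-\alpha_1}(aX^N)]}\in\Gamma(XY).
\end{equation}

Rewrite the factor of $v$ of weight $\alpha_1$ by the commutator formula above. Then $v$ is a product of generators of $\Gamma(Y^{N/3})$, whose number is bounded independently of $N$. Their weights differ from $\alpha_1$, and either equal $-\alpha_2$ or have positive $\alpha_1$-degree. The commutator of each with $x_{-\alpha_1}(aX^N)$ lies in $\Gamma((XY)^{N/3})$.

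The element \eqref{two} is a product of conjugates of these commutators. Each conjugating element is a product of boundedly many of the same generators and of factors of $\tilde u$. The negatives of all their weights are flexible. So Lemma~\ref{calc} proves \eqref{two} for large $N$.

\smallskip\noindent\textbf{Step 3.} Put $Y=y$. Then \eqref{two} becomes the localisation of
\[
g(X)=x_l(X^N)\cdot\act{\tilde u}{x_{-\alpha_1}(-aX^N)}\in G(\Phi,R[X]).
\]
By Lemma~\ref{dilate}, for some $s_1\notin\m$ the element $g(s_1X)$ is a product of factors $x_\nu(Xc)$ with $c\in y\tau_\nu[X]$. Now put $X=s$. Since $sy\in\bb$, all these factors lie in $H$ by Corollary~\ref{cor}.

Hence $\act{x_\mu(\tilde p)}{x_{-\alpha_1}(r)}\in H$ for $r=a(s_1s)^N\notin\m$. Up to factors from $x_{-\alpha_1}(R)$ and $x_{\alpha_2}(R)$, this element is $x_{\mu-\alpha_1}(r[\tilde p,e_{-\alpha_1}])$. By the remark preceding Proposition~\ref{2A1}, applied to $\alpha_1$ and $-\alpha_2$, we get $r\tilde p\in\eps_\mu$. So $p\in\eps_\m$. This completes the proofs of Proposition~\ref{equal} and Theorems~\ref{main} and~\ref{normal}.

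\section{Counterexamples}\label{S12}

\subsection{The proof of Theorem~\ref{sharp}(1)}
The finite groups used here are well known, and no novelty is claimed for the individual examples. For each exceptional configuration $\Delta'\le\Phi'$ we give an overgroup $H'$ in the simply connected group over $\F_2$ such that
\begin{enumerate}
\item[(a)] $x_\lambda(c)\notin H'$ whenever $\lambda\notin\Delta'$ and $c\ne0$;
\item[(b)] $E(\Delta',\F_2)$ is not normal in $E(\Delta',\F_2)^{H'}$.
\end{enumerate}

\emph{The cases $A_2\le G_2,B_3,D_4$.} Use the foldings $G_2\le B_3\le D_4$, and take $H'=G_2(2)'\cong U_3(3)$. This simple group contains $\SL(3,2)$, which gives (b). It has index $2$ in $G_2(2)$, so it contains no short root element. These are the only elements $x_\lambda(c)$ in question that lie in $G_2(2)$, which gives (a).

\emph{The cases $3A_1\le C_3,A_5$.} Take the orthogonal group of $Q=\sum_{i=1}^3(\xi_i^2+\xi_i\xi_{-i}+\xi_{-i}^2)$. Up to symmetry, $x_\lambda(c)=1+\xi e_{1,-2}+\zeta e_{2,-1}$, and this preserves $Q$ only if $\xi=\zeta=0$. The symplectic transvection along $e_1+e_2+e_3$ is $H'$-conjugate to the one along $e_1$. It does not permute the three coordinate planes, which gives (b).

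\emph{The cases $kA_1\le D_4$ and $2A_1\le B_3$.} Write the split $8$-dimensional quadratic space as $V_1\perp\dots\perp V_4$, with anisotropic planes $V_i$. We may assume that $\Delta'$ contains the subsystem $D_2$ acting on $V_1\perp V_2$, and that its other roots act on $V_3\perp V_4$. The nonsingular vectors of $V_1\perp V_2$ are the nonzero vectors of $V_1\cup V_2$, and similarly for $V_3\perp V_4$. So $E(\Delta',\F_2)$ permutes the planes.

Let $H'$ be the stabiliser of $\{V_1,\dots,V_4\}$ in $\Omega_8^+(2)$. For $B_3$, require in addition that it fix a given nonzero vector of $V_4$. Each $x_\lambda(c)$ is an Eichler transformation attached to a singular vector $f\in V_1\perp V_2$ and a vector $0\ne p\in V_3\perp V_4$. It maps $v\in V_1$ with $(v,f)=1$ to $v+p+Q(p)f$, which lies in no $V_i$. This gives (a).

A root element of $D_2$ interchanges $V_1$ and $V_2$. One of its $H'$-conjugates interchanges $V_1$ and $V_3$ and preserves $V_2$. That conjugate does not normalise $E(\Delta',\F_2)$, which gives (b).

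\smallskip
For an arbitrary exceptional pair put $\bar H=H'\times E(\Delta\sm\Delta',\F_2)$. It stabilises the span of all $h_\gamma$ and of $e_\gamma$, $\gamma\in\Phi'\cup\Delta$. By Lemma~\ref{easy}(1) it inherits (a), and it clearly inherits (b). Let $H$ be its preimage under a surjection $R\to\F_2$.

If $E(\sigma)\le H$, then by (a) the reduction of $\sigma$ is the smallest level $\sigma^0$, for which $E(\sigma^0)=E(\Delta,\F_2)$. By Lemma~\ref{conj}, $S(\sigma^0)$ normalises $E(\Delta,\F_2)$. So $E(\Delta,R)^H\le S(\sigma)$ would contradict (b).\qed

\subsection{The proof of Theorem~\ref{sharp}(2)}\label{free}
Let $E(2,R)$ act on the first two coordinates in $\SL(3,R)$ or $\mathrm{Sp}(4,R)$. Put $g(t)=1+tp\ell$, where
\[
p=(X,Y,1)^t,\ \ \ell=(X^2,Y^2,-X^3-Y^3),\qquad\text{or}\qquad p=(X,Y,1,0)^t,\ \ \ell=\langle p,\cdot\rangle,
\]
respectively. In both cases $\ell p=0$. For $\gamma\in E(2,R)$ we have $\ell\gamma p=\ell'(\gamma-1)p'$, where primes denote the first two coordinates.

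Let $d(\gamma)$ be the largest degree of an entry of $\gamma$. Put $D=3$ in the first case and $D=2$ in the second. We claim that
\begin{equation}\label{deg}
\deg(\ell\gamma p)=D+d(\gamma)\qquad\text{for }\gamma\ne1 .
\end{equation}
For a nonzero constant matrix $m$, the form $\ell'mp'$ is nonzero, unless we are in the symplectic case and $m$ is scalar. This settles constant $\gamma$, since $\SL(2,K)$ has trivial centre in characteristic $2$.

A nonconstant $\gamma$ can be written as $k_0x_{12}(f_1)k_1\cdots x_{12}(f_n)k_n$. Here the $f_i$ are nonconstant, $k_i\in\SL(2,K)$, and $k_1,\dots,k_{n-1}$ are not upper triangular. The leading homogeneous part of $\gamma$ is then a form times the constant rank one matrix $k_0e_{12}k_1\cdots e_{12}k_n$. This proves \eqref{deg}.

Consider $w=\gamma_0g(t_1)\gamma_1\cdots g(t_n)\gamma_n$ with $n\ge1$, all $\gamma_i\ne1$ and all $t_i\ne0$. Expand $\ell wp$. By \eqref{deg} and $d(\gamma\gamma')\le d(\gamma)+d(\gamma')$, the term $\prod t_i\prod(\ell\gamma_ip)$ has larger degree than every other term. So $\ell wp\ne0$ and $w\ne1$. Therefore $E(2,R)$ and $g(R)$ generate their free product.

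This free product has trivial centre. So it embeds in $G(\Phi,R)$, and generates a direct product $H$ with $E(\Delta\sm\{\pm\alpha\},R)$. A product of root elements from one block commutes with $x_\alpha(1)$ or with $x_{-\alpha}(1)$. In a free product, the centraliser of a nontrivial element of a factor lies in that factor. So such a product lies in $H$ only if it lies in $E(\Delta,R)$.

Finally, conjugating $e_{12}$ by $\act{g(1)}{x_\alpha(1)}$ gives a matrix whose $(3,1)$ entry is $-\ell_1^4p_2^3\ne0$.\qed

\section{Special cases and corollaries for multiply laced systems}\label{S13}

Now let $\Delta$ contain short roots, and let $\Delta_l$ be the set of its long roots. Every overgroup of $E(\Delta,R)$ is an overgroup of $E(\Delta_l,R)$. If $\Delta_l$ satisfies $(*)$, $(**)$ and $(\dagger)$, these overgroups are therefore the groups between $\langle E(\Delta,R),E(\sigma)\rangle$ and $S(\sigma)$. Here $\sigma$ runs over the levels for $\Delta_l$ such that $E(\Delta,R)\le S(\sigma)$.

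\subsection{$A_3+\tilde A_1$ and $B_3$ in $F_4$}
In both cases $\Delta_l=A_3$ and $\Delta_l^\perp=\tilde A_1$. All three conditions hold for every ring, and $E(\sigma)$ is normal in $S(\sigma)$.

\subsection{$A_2+\tilde A_2\le F_4$}
Here $\Delta_l=A_2$ and $\Delta_l^\perp=\tilde A_2$. Theorems~\ref{main} and~\ref{normal} apply if $R$ has no residue field $\F_2$. We show that $\eps=\tau$ over \emph{every} ring when $H\ge E(A_2+\tilde A_2,R)$. The inclusions $E(\sigma)\le H\le S(\sigma)$ then follow as in \S\ref{S7}.

By symmetry it suffices to consider the components of $\eps$ and $\tau$ in $J_1$. The six roots of $J_1$ have $\tilde A_2$-weights $n\in\Z_{\ge0}^3$ with $n_1+n_2+n_3=2$, taken modulo $(1,1,1)$. The map $c\mapsto c^{\#\#}$ is quartic. A product of four coefficients of $c$ contributes to the coefficient at $n$ only if their weights add up to $n+(2,2,2)$.

Hence $c^{\#\#}=0$ if $c$ is a multiple of a root vector. If $c$ is supported on the weights with $n_1\ge1$, then $c^{\#\#}$ is a multiple of a root vector. Also $c\in\tau$ implies $c^{\#\#}\in\tau$, by Corollary~\ref{cor} and Lemma~\ref{easy}(2). So by \eqref{crit} both kinds of elements of $\tau$ lie in $\eps$.

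For $\beta\in\tilde A_2$, the element $(x_\beta(1)-1)c$ is of the second kind, up to renumbering. Thus $\SL(3,\Z)$ acts trivially on $\tau/\eps$. Choose an element of this group that has order $7$ modulo $2$. It has no eigenvalue $1$ on $J_1$ over $\F_2$. So its characteristic polynomial on $J_1$ takes an odd value at $1$, and this odd number annihilates $\tau/\eps$. Since $2\in\bb$ also annihilates it, $\tau=\eps$.

\subsection{$B_k\le B_n$}
Here $\Delta_l=D_k$, where $2\le k<n$. Condition $(*)$ always holds, $(**)$ is automatic for $k\ge3$, and $(\dagger)$ holds for $n<2k$.

The weights outside $D_k$ form one $W(D_k)$-orbit, so a level is determined by a submodule $A\sub R^{2(n-k)+1}$. Under $(**)$ every submodule occurs: it is the level of the stabiliser of $R^{2k}\oplus A$ in the vector representation. An overgroup contains $E(B_k,R)$ exactly when $A$ contains the basis vector corresponding to the short root. So the overgroups of $E(B_k,R)$ are classified by submodules of $R^{2(n-k)}$. Compare \cite{Vo} for related results on orthogonal groups.

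\subsection{$A_1+\tilde A_1\le G_2$}
Here $\Delta_l$ violates $(*)$, and the short roots have to be used.

\begin{thm}\label{G2}
Let $\Phi=G_2$, $\Delta=A_1+\tilde A_1$ and $6\in R^*$. For every overgroup $H$ there is a unique ideal $I$ such that
\[
\langle E(\Delta,R),\ x_\gamma(I):\gamma\in\Phi\rangle\le H\le\Stab\bigl(L(\Delta,R)+IL\bigr).
\]
\end{thm}

Normality inside these sandwiches, after adding the elements $t^{\zeta,\eta}(\xi)$, is \cite[Theorem~3]{G2}.

\begin{proof}
Let $\alpha\in\Delta$ be long and $\beta\in\Delta$ short. The other roots are $(\pm\alpha+j\beta)/2$ with $j=\pm1,\pm3$. Write $L=L(\Delta,R)\oplus N^+\oplus N^-$ accordingly, and $N=N^+\oplus N^-$. Each of $N^\pm$ is the module of binary cubics for $\varphi_\beta(\SL_2)$. Uniqueness of $I$ is checked as in Lemma~\ref{easy}(1).

\smallskip\noindent\textbf{Step 1: the level.} On $L$ we have
\[
8(x_\beta(t)-x_\beta(-t))-(x_\beta(2t)-x_\beta(-2t))=12\,t\ad e_\beta .
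\]
So an additive subgroup stable under $x_{\pm\beta}(R)$ is stable under $R\ad e_{\pm\beta}$. These operators generate the ring $\mathrm{End}(N^+)$. Hence the image of $H\cap U_\alpha$ in $N^+$ is $IN^+$ for an ideal $I$. Then $H$ contains $E(\Phi,I)=\langle x_\gamma(I):\gamma\in\Phi\rangle$.

\smallskip\noindent\textbf{Step 2: reduction to $I=0$.} We use two standard facts on relative subgroups \cite{Va,St2}. For an ideal $J$, with $\Phi=G_2$ and $6\in R^*$,
\[
[G(\Phi,R,J),E(\Phi,R)]\le E(\Phi,R,J),\qquad E(\Phi,R,J^2)\le E(\Phi,J).
\]
The quotient $G(\Phi,R,I)/G(\Phi,R,I^2)$ embeds in $IL/I^2L$. The latter is generated by the images of $x_\gamma(I)$ and of their $E(\Delta,R)$-conjugates, since $h_\alpha,h_\beta$ span the toric subalgebra. So $G(\Phi,R,I)\sub H\cdot G(\Phi,R,I^2)$.

Let $\gamma=(\alpha+3\beta)/2$, and suppose that $x_\gamma(\xi)$ lies in $H$ modulo $I$. Then $x_\gamma(\xi)c\in H$ for some $c\in G(\Phi,R,I^2)$. The commutator with $x_{-\alpha}(1)$ lies in $x_{\gamma-\alpha}(\pm\xi)E(\Phi,R,I^2)$, so $\xi\in I$. We may therefore pass to $R/I$ and assume that $H\cap U_\alpha=x_\alpha(R)$.

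\smallskip\noindent\textbf{Step 3: an identity.} \emph{Let $s\in\varphi_\beta(\SL(2,\Z))$ have order $3$. Then $\kappa(l,\act sl)=0$ for every tandem $l$.}

We may work over an algebraically closed field of characteristic zero. Consider the $7$-dimensional module $V$ with its invariant form and cross product. The element $s$ is conjugate to $\varphi_\beta(\mathrm{diag}(\theta,\theta^{-1}))$, where $\theta$ is a primitive cube root of unity. Its eigenspaces $V_0,V_+,V_-$ have dimensions $1,3,3$. The $V_0$-component of $w\times w'$ is a nonzero multiple of $(w_+,w'_-)-(w_-,w'_+)$.

Both the form and the cross product vanish on the plane $\Pi=lV$. Choose $0\ne w\in\Pi$ with $w_0=0$. Then $(w_+,w'_-)=(w_-,w'_+)=0$ for all $w'\in\Pi$, so $w\perp s\Pi$. If $\kappa(l,\act sl)$ were nonzero, Lemma~\ref{cell} would conjugate $\Pi$ and $s\Pi$ to $e_{-\alpha}V$ and $e_\alpha V$. But these two planes are paired nondegenerately.

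\smallskip\noindent\textbf{Step 4.} \emph{The $N$-component of a tandem $l$ in $H$ has nilpotent coefficients.}

Put $l'=\act sl$, $z=[l,l']$, $a=\kappa(l,e_\alpha)$, and $y=\kappa(z,e_\alpha)l-az$. Subscripts will denote $\alpha$-degrees. In characteristic zero, Step 3 shows that $z$ commutes with $l$ and $l'$, and that $l-tz=\act{x_{l'}(t)}l$. So $y$ is a limit of multiples of tandems, and
\[
g=x_l(\kappa(z,e_\alpha))\,[x_l(-a),x_{l'}(1)]
\]
equals $\exp y$. As $\kappa(y,e_\alpha)=0$, we have $[g,x_\alpha(1)]=\exp[y,e_\alpha]$. This element lies in $U_\alpha$, and its part of degree $1$ is $[y_{-1},e_\alpha]$. Over $R$ it belongs to $H$, so $y_{-1}=0$.

Pass to the algebraic closure of the residue field at a prime ideal not containing $a$. Write $l=\act u{(ae_{-\alpha})}$ by Lemma~\ref{cell}, and let $p$ be the part of $u$ of degree $1$. Conjugation by $u^{-1}$ does not change $y_{-1}$. It replaces $l$ by $ae_{-\alpha}$, and $l'$ by $\act v{(ae_{-\alpha})}$, where $v\in U_\alpha$ has part $d=sp-p$ in degree $1$. Now $y_{-1}=-a^2[e_{-\alpha},l'_1]$, so $l'_1=0$.

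Diagonalise $s$ inside $\varphi_\beta(\SL_2)$. Then $s$ fixes the long root vectors, so $d=Ae_{(\alpha+\beta)/2}+Be_{(\alpha-\beta)/2}$. The coefficients of $l'$ at $(\alpha\pm3\beta)/2$ are $\pm aA^3$ and $\pm aB^3$. Hence $d=0$.

Thus $p$ is fixed by every element of order $3$ in $\SL(2,\Z)$. The module of cubics is irreducible and nontrivial for these elements, so $p=0$. We have shown that $al_{-1}$ vanishes modulo every prime ideal. Lemma~\ref{removal} removes the factor $a$, and conjugation by $w_\alpha$ gives the same for $l_1$.

\smallskip\noindent\textbf{Step 5.} \emph{The $N$-component $n$ of a tandem $l$ in $H$ is zero.}

Its coefficients generate a nilpotent ideal $J$. Suppose $J^{k-1}\ne0=J^k$ with $k\ge2$. Put $K=J^{k-1}$ and take $\xi\in J^{k-2}$. The involution $\iota=\varphi_\alpha(-1)$ acts as $1$ on $L(\Delta,R)$ and as $-1$ on $N$. Put $l'=\act\iota l=l-2n$ and $g=x_l(\xi)x_{l'}(\xi)^{-1}\in H$.

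The adjoint representation is faithful. So by \eqref{action}, $g\in G(\Phi,R,K)$. As $K^2=0$, we have $g=1+\ad w$ with $w\in KL$. Since $\act\iota g=g^{-1}$, in fact $w\in KN$.

The commutator of $x_\alpha(1)$ and $g$ lies in $H\cap U_\alpha$ and corresponds to $[e_\alpha,w_{-1}]$. Hence $w_{-1}=0$. Then $g\in H\cap U_\alpha$, and $w=0$. Thus $x_l(\xi)=x_{l'}(\xi)$.

For $C=x_l(\xi)-1$, formula \eqref{action} gives $\xi\ad l=C-C^2/2$, and likewise for $l'$. Therefore $\xi\ad n=0$, so $\xi n=0$. This gives $J^{k-1}=0$, a contradiction.

\smallskip
So $L(H)\sub L(\Delta,R)$. The algebra $L(H)$ contains $e_{\pm\alpha}$ and $h_\alpha$, and is stable under $\ad e_{\pm\beta}$ by Step 1. Its normaliser in $L$ is therefore $L(\Delta,R)$, and $H$ stabilises this normaliser.
\end{proof}

\section{Remaining cases}\label{S14}

For subsystems of long roots, the hypotheses of Theorem~\ref{main} cannot be weakened in the sense made precise by Theorem~\ref{sharp}. For subsystems with short roots our results are not complete.

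\begin{prob}
Describe the overgroups for $A_1+\tilde A_1\le G_2$ when $6\notin R^*$, and for $B_2\le B_3$ when $R$ has residue field $\F_2$.
\end{prob}

\begin{prob}
Describe the overgroups for other subsystems whose long part is empty or violates $(*)$, such as $\tilde A_2\le F_4$ and $C_3\le F_4$.
\end{prob}

\begin{prob}
Our counterexample for $A_1\le B_2$ has characteristic $2$. Decide whether this configuration can be allowed when $2\in R^*$.
\end{prob}

\end{document}
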